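\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def \al{\alpha}
\def \Aut{\operatorname{Aut}}
\def \CO{\mathcal O}
\def \CR{\mathcal R}
\def \CW{\mathcal W}
\def \eps{\varepsilon}
\def \F{{\mathbb F}}
\def \Ga{\Gamma}
\def \ga{\gamma}
\def \Ind{\operatorname{Ind}}
\def \la{\lambda}
\def \Om{\Omega}
\def \om{\omega}
\def \SL{\operatorname{SL}}
\def \Sub{\operatorname{Sub}}
\def \tr{\operatorname{tr}}
\def \what{\widehat}
\def \Z{{\mathbb Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\pagestyle{myheadings} \markright{NO BOREL CRITERION}

\title{Trace class groups admit no Borel criterion}
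\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Deitmar and van Dijk asked whether trace class groups can be recognized by a simple criterion. For discrete groups, Thoma's theorem provides one.
We show that no criterion of this kind exists in general, neither for trace class nor for type I: both properties are complete coanalytic, so they cannot be expressed by a Borel or an analytic condition.
This holds already for the closed subgroups of the Heisenberg group over $\F_p((t))$. For type I it also holds for the closed cocompact automorphism groups of any regular tree of valency at least three.
We further construct trace class groups which are not uniformly admissible and whose duals have arbitrarily large countable length.

\tableofcontents

\newpage
\section*{Introduction}

Let $G$ be a locally compact group.
If $\pi(f)$ is a trace class operator for all irreducible unitary representations $\pi$ and all test functions $f$, then each $\pi$ has a distribution character, and $G$ is what Deitmar and van Dijk \cite{DvD} call a \emph{trace class group}.
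Such groups are CCR and therefore of type I.
The leading question of \cite{DvD} is whether they can be recognized by a simple criterion.
The same question for type I groups is much older.
In both cases the model is Thoma's theorem \cite{Thoma}, by which a discrete group has any one of the three properties exactly when it has an abelian subgroup of finite index.

Much is known for particular classes of groups.
Reductive groups over non-archimedean local fields are trace class by Bernstein \cite{Bern}.
Bekka and Echterhoff \cite{BE} proved that algebraic groups over local fields of characteristic zero are type I, and determined which of them are trace class.
A non-amenable closed type I group of automorphisms of a locally finite tree, acting minimally, is $2$-transitive on the boundary. This is due to Caprace, Kalantar and Monod \cite{CKM}, following Houdayer and Raum \cite{HR}; see also the recent paper \cite{HM}.
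For two-step nilpotent groups, Caprace and Carter \cite{CC} derived from the work of Baggett and Kleppner \cite{BK} a criterion which has to be checked for each character of the center.
They applied it to contraction groups, for which Carter \cite{Carter} had set the aim of determining those of type I.

In this paper we prove that Thoma's theorem has no analogue for general locally compact groups, in the following sense.
The closed subgroups of a second countable locally compact group $L$ form a compact metrizable space.
We show that for $L=\SL_3(\F_p((t)))$, and even for its Heisenberg subgroup, the trace class groups and the type I groups are complete coanalytic subsets of this space, and that no analytic set lies between the two.
So neither property is equivalent to a Borel condition, or to the existence of closed subgroups, normal series or lattices which satisfy a Borel condition.
Any such condition which implies type I fails for some trace class group.
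Criteria which quantify over all points of an uncountable space, as the one of \cite{CC} does, are not excluded. The result says that this quantifier cannot be removed.

For type I, compact generation does not help: the property is complete coanalytic among the closed cocompact subgroups of the automorphism group of a regular tree.
It is also complete coanalytic in a family of contraction groups which are central extensions of $\F_p((t))$ by itself.
Finally, we use these groups to show that a trace class group need not be uniformly admissible, and that no countable ordinal bounds the number of steps needed to cut its dual into Hausdorff pieces.

The proofs attach to each countable rooted tree an explicit group, which is trace class if the tree has no infinite path and is not type I otherwise.
Reduction to trees is the standard way to show that a set is not Borel \cite{Kech}.
For arbitrary separable $C^*$-algebras the corresponding classes are known not to be Borel, see \cite{KechC}; we know of no earlier result of this kind for groups.
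Lemma \ref{lemrank} is a form of the Baggett--Kleppner criterion, and cocycles of the shape used in Section \ref{seccon} go back to Gl\"ockner and Willis \cite{GW}.
What is new is the construction of groups in which each central character selects a path in a prescribed tree.

\section{Borel criteria}

All locally compact groups in this paper are second countable and totally disconnected, and all representations are unitary.
We use the following known facts.
\begin{itemize}
\item An irreducible representation $(\pi,V_\pi)$ is trace class if and only if it is \emph{admissible}, i.e., $\dim V_\pi^K<\infty$ for all compact open subgroups $K$ \cite[Theorem 2.3]{DvD}. So for our groups, trace class is the same as CCR. Trace class groups are type I \cite[Theorem 1.7]{DvD}.
\item A group $G$ is type I if and only if the von Neumann algebra $\pi(G)''$ is type I for every representation $\pi$, or for every factor representation $\pi$. By Glimm's theorem this holds if and only if $\pi(C^*(G))$ contains a non-zero compact operator for every irreducible $\pi$ \cite[9.1 and 13.9.4]{Dix}.
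\item Quotients and open subgroups of type I groups are type I. For the latter see \cite[Proposition 2.4]{Kall}.
\item A discrete group is type I if and only if it has an abelian subgroup of finite index \cite{Thoma}.
\end{itemize}

\begin{definition}
A subset of a Polish space $X$ is \emph{analytic} if it is the projection of a Borel subset of $X\times Y$ for some Polish space $Y$. It is \emph{coanalytic} if its complement is analytic.
A coanalytic set $C$ is \emph{complete} if every coanalytic subset of a zero-dimensional Polish space is the preimage of $C$ under a continuous map.
A complete coanalytic set is not analytic, and in particular not Borel. See \cite{Kech} for these notions.
\end{definition}

\begin{definition}
For a locally compact group $L$ let $\Sub(L)$ be the set of closed subgroups with the \emph{Chabauty topology}.
This space is compact and metrizable. One has $H_i\to H$ if and only if each element of $H$ is the limit of a sequence $h_i\in H_i$, and every accumulation point of any sequence $h_i\in H_i$ lies in $H$.
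The Borel $\sigma$-algebra is generated by the sets $\{H:H\cap U\ne\emptyset\}$ with $U\subset L$ open.
\end{definition}

By the selection theorem \cite[12.13]{Kech} there are Borel maps $g_1,g_2,\dots$ from $\Sub(L)$ to $L$ such that the $g_i(H)$ form a dense subset of $H$ for every $H$.
We fix such maps, as well as a neighborhood basis $L_1\supset L_2\supset\dots$ of the identity consisting of compact open subgroups.

\begin{example}
Thoma's criterion is Borel.
Indeed, if a group has an abelian subgroup of finite index, then a maximal one is its own centralizer, and hence the centralizer of finitely many of its elements.
So $H$ is discrete and type I if and only if $H\cap L_n$ is trivial for some $n$ and the centralizer in $H$ of some finite set of the $g_i(H)$ is abelian and of finite index.
This can be written in terms of the $g_i(H)$ with quantifiers over integers only.
\end{example}

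The following is the main result.

\begin{theorem}\label{main}
Let $T$ be a regular tree of finite valency at least $3$.
\begin{enumerate}[\rm (a)]
\item Let $L$ be the group of upper triangular unipotent $3\times 3$ matrices over a local field of positive characteristic, or the group $\SL_n$, $n\ge 3$, over such a field, or the group $\Aut(T)$.
Then the trace class groups and the type I groups form complete coanalytic subsets of $\Sub(L)$.
No analytic set contains the first of these sets and is contained in the second.
\item The cocompact type I subgroups form a complete coanalytic subset of $\Sub(\Aut(T))$.
\end{enumerate}
\end{theorem}

The proof will be completed in Section \ref{secsemi}. We begin with the upper bound.

\begin{proposition}\label{upper}
For every $L$, the trace class groups and the type I groups form coanalytic subsets of $\Sub(L)$.
\end{proposition}

\begin{proof}
Let $\Phi=\{w_1,w_2,\dots\}$ be the free group on countably many generators.
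Sending the $i$-th generator to $g_i(H)$ gives a homomorphism $w\mapsto w(H)$ from $\Phi$ onto a dense subgroup of $H$.
The irreducible representations of $\Phi$ on $\ell^2$ form a Polish space $Y$ under pointwise strong convergence \cite[3.7.4]{Dix}.
Let $(e_k)$ be the standard basis of $\ell^2$.
Consider the pairs $(H,\rho)\in\Sub(L)\times Y$ such that for all $k,m$ there is an $n$ with
$$
\norm{\rho(w)e_k-e_k}\le 1/m\qquad\text{whenever } w(H)\in L_n.
$$
They form a Borel set.
The condition says that $\rho(w)=\pi(w(H))$ for a continuous representation $\pi$ of $H$, and every infinite-dimensional $\pi\in\what H$ arises in this way.

The projection $P_n$ onto the $H\cap L_n$-fixed vectors of $\pi$ is the projection onto the kernel of
$$
A_n=\sum_{j:\ w_j(H)\in L_n}2^{-j-2}(\rho(w_j)-1)^*(\rho(w_j)-1).
$$
As $0\le A_n\le 1$, it is the strong limit of the powers of $1-A_n$, and so it is a Borel function of $(H,\rho)$.
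The group $H$ fails to be trace class if and only if it occurs in a pair with $\tr P_n=\infty$ for some $n$.
This is an analytic condition.

The linear combinations $a$ of the operators $\rho(w)P_n$ with coefficients in $\mathbb Q(i)$ are norm dense in $\pi(C^*(H))$.
This algebra contains no non-zero compact operator if and only if it maps isometrically to the Calkin algebra.
That is the case if and only if $\norm a=\inf_k\norm{a(1-Q_k)}$ for all such $a$, where $Q_k$ is the projection onto the span of $e_1,\dots,e_k$.
These are countably many Borel conditions on $(H,\rho)$.
By Glimm's theorem, the groups which are not type I form an analytic set.
\end{proof}

\section{Central extensions}

Fix a prime $p$ and put
$$
F=\F_p((t)),\qquad \CO=\F_p[[t]],\qquad D=t^{-1}\F_p[t^{-1}].
$$
Then $F=D\oplus\CO$, with $D$ discrete and $\CO$ compact and open.
We write $x=\sum_ix_it^i$ for $x\in F$. The \emph{leading term} of $x\neq0$ is the non-zero term with the smallest exponent.
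Let $F'$ be the group of continuous homomorphisms $\chi:F\to\F_p$.
We fix a non-trivial character $\psi$ of $\F_p$ and identify $F'$ with the dual group of $F$ by $\chi\mapsto\psi\circ\chi$.

Let $A$ be a locally compact abelian group of exponent $p$ and let $\beta:A\times A\to F$ be continuous and bi-additive.
Let $N$ be the space $A\times F$ with the group law
\begin{equation}\label{law}
(v,z)(v',z')=(v+v',z+z'+\beta(v,v')).
\end{equation}
The subgroup $0\times F$ is central, and commutators are given by
$$
\om(v,v')=\beta(v,v')-\beta(v',v).
$$
A representation of $N$ \emph{lies over} $\chi\in F'$ if $(0,z)$ acts by the scalar $\psi(\chi(z))$.
Each irreducible representation lies over some $\chi$.

\begin{definition}
Let $\chi\in F'$ and let $U\subset A$ be a compact open subgroup with $\chi(\beta(U,U))=0$.
Put
$$
U^\chi=\{v\in A:\chi(\om(U,v))=0\},\qquad E=U^\chi/U.
$$
Then $\chi\circ\om$ induces an alternating form on the discrete $\F_p$-vector space $E$.
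Let $E_0$ be its radical.
The \emph{rank} of $(\chi,U)$ is $\dim E/E_0$. It is even or infinite.
\end{definition}

For $\pi$ lying over $\chi$, we write $V_\pi^U$ for the space of vectors fixed by all $\pi(u,0)$ with $u\in U$.
The next lemma is essentially contained in \cite{BK}, see also \cite{CC}. We include a proof, since we need the precise numbers.

\begin{lemma}\label{lemrank}
\begin{enumerate}[\rm (a)]
\item If the rank of $(\chi,U)$ is infinite, then $N$ is not type I.
\item If the rank is $2e<\infty$, then every $\pi\in\what N$ over $\chi$ is trace class, and $\dim V_\pi^U$ is $0$ or $p^e$.
\item If $E$ is finite, then exactly $|E_0|$ classes $\pi\in\what N$ over $\chi$ have $V_\pi^U\ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_\chi=U^\chi\times F$ is open in $N$, and $U\times\ker\chi$ is an open normal subgroup of $N_\chi$.
The quotient $\Ga$ is a discrete central extension of $E$ by $F/\ker\chi$, with commutator form $\chi\circ\om$.

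(a) If $N$ is type I, then so is $\Ga$.
By Thoma's theorem $E$ has a totally isotropic subspace of finite codimension $c$.
The vectors of this subspace which are orthogonal to a fixed complement lie in $E_0$, so the rank is at most $2c$.

(b) The map $u\mapsto\pi(u,0)$ is a representation of the compact abelian group $U$, so $V_\pi$ is the orthogonal sum of the eigenspaces $V_\la$, $\la\in\what U$.
The operator $\pi(v,z)$ maps $V_\la$ onto $V_{\la\la_v}$, where $\la_v(u)=\psi(\chi(\om(u,v)))$.
Thus the stabilizer of each $\la$ is $N_\chi$.
Suppose $V_\la\ne0$. As $\pi$ is irreducible, the translates of $V_\la$ span $V_\pi$. So $\pi$ is induced from the representation $\rho$ of $N_\chi$ on $V_\la$, and $\rho$ is irreducible.

If $v+U\in E_0$, then $\rho(v,z)$ commutes with $\rho(N_\chi)$ and so is a scalar.
Hence $\rho(N_\chi)$ has the same linear span as the $p^{2e}$ operators $\rho(v,0)$, with $v$ running through representatives of $E/E_0$.
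These operators are linearly independent, since they are eigenvectors with distinct characters for the conjugation action of $N_\chi$.
By irreducibility $V_\la$ is finite-dimensional and they span $\operatorname{End}(V_\la)$. So $\dim V_\la=p^e$.

Any open subgroup of $N$ contains the set $U_1\times0$ for some open subgroup $U_1\subset U$.
Its fixed vectors lie in the sum of the finitely many $V_\la$ with $\la|_{U_1}=1$.
So $\pi$ is admissible.

(c) By the proof of (b), each such $\pi$ is induced from the irreducible representation $\rho$ of $\Ga$ on $V_\pi^U$, on which $F$ acts by $\psi\circ\chi$.
Conversely, let $\rho$ be an irreducible representation of $\Ga$ on which $F$ acts in this way, and let $\pi=\Ind_{N_\chi}^N\rho$.
Then $V_\pi^U=V_\rho$, since the other cosets of $N_\chi$ contribute non-trivial characters of $U$.
An operator commuting with $\pi$ is therefore a scalar on the generating subspace $V_\rho$, so $\pi$ is irreducible.
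We thus have to count the classes $\rho$.
Each has dimension $p^e$, and the squares of the dimensions add up to $|E|=p^{2e}|E_0|$.
\end{proof}

\section{Rooted trees}

\begin{definition}
Let $\CR$ be the compact space $\prod_{r\ge1}\{0,\dots,r-1\}$.
We view $\tau\in\CR$ as the rooted tree with vertices $0,1,2,\dots$ and root $0$, in which $\tau(r)$ is the parent of $r$.
Every countably infinite rooted tree is isomorphic to one of these.

Let $[r]$ be the set consisting of $r$ and its ancestors, with the root omitted. Its cardinality is the \emph{depth} of $r$.
A \emph{path} is a set $B$ of positive integers such that $B\cap\{1,\dots,r\}=[r]$ for every $r\in B$.
The tree is \emph{well-founded} if all its paths are finite.
Let $\CW\subset\CR$ be the set of well-founded trees.
\end{definition}

\begin{lemma}\label{lemwf}
The set $\CW$ is complete coanalytic.
\end{lemma}

\begin{proof}
The existence of an infinite path is an analytic condition.
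By \cite[27.1]{Kech}, the well-founded trees are complete coanalytic in the space of all sets $\Sigma$ of finite sequences of natural numbers which are closed under taking initial segments.
Enumerate all finite sequences as $\sigma_0=\emptyset,\sigma_1,\dots$, each after its proper initial segments.
For $r\ge1$ with $\sigma_r\in\Sigma$, let $\tau_\Sigma(r)$ be the index of the sequence obtained by deleting the last entry of $\sigma_r$. Put $\tau_\Sigma(r)=0$ for all other $r$.
The map $\Sigma\mapsto\tau_\Sigma$ is continuous, and $\tau_\Sigma$ has an infinite path if and only if $\Sigma$ has an infinite branch.
\end{proof}

We now encode paths by elements of $F'$.
Put
$$
n_0=0,\qquad n_1=2,\qquad n_{r+1}=2n_r^2,\qquad m_r=n_r-n_{r-1}-1\qquad(r\ge1).
$$
For $r\ge 1$ one has
\begin{equation}\label{growth}
n_{r+1}\ge4n_r,\qquad 1\le m_r<n_r,\qquad 2n_r<m_{r+1}.
\end{equation}
We call $\chi\in F'$ \emph{normalized} if $\chi(t\CO)=0$ and $\chi(1)\ne0$.
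Fix $\tau\in\CR$.
Each path $B$ gives a normalized element
$$
\chi_B(x)=x_0+\sum_{s\in B}x_{-m_s},
$$
and we write $\chi_r=\chi_{[r]}$.
For $r\ge1$ and an integer $k\ne0$ let
$$
u_{r,k}=t^{-k}-\chi_r(t^{-k})\in F.
$$
This element depends only on $\tau(1),\dots,\tau(r)$, and it equals $t^{-k}$ if $k<0$.
For normalized $\chi$ we define
$$
S(\chi)=\{r\ge1:\ \chi(u_{r,k})=0\text{ for }1\le k\le m_r\}.
$$
So $r\in S(\chi)$ means that $\chi$ agrees with $\chi(1)\chi_r$ on $t^{-m_r}\CO$.

\begin{lemma}\label{lempath}
For every path $B$ one has $S(\chi_B)=B$.
For every normalized $\chi$ the set $S(\chi)$ is a path.
\end{lemma}

\begin{proof}
Since $(m_r)$ is strictly increasing, $\chi_B$ and $\chi_r$ agree on $t^{-m_r}\CO$ if and only if $B\cap\{1,\dots,r\}=[r]$, that is, if and only if $r\in B$.
Now let $r\in S(\chi)$.
For $s\le r$, the condition $s\in S(\chi)$ involves only the restriction of $\chi$ to $t^{-m_r}\CO$, up to a non-zero factor.
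So it is equivalent to $s\in S(\chi_r)=[r]$.
\end{proof}

\section{Heisenberg groups}

The group of upper triangular unipotent $3\times3$ matrices over $F$ is the group \eqref{law} for $A=F^2$ and $\beta((x,y),(x',y'))=xy'$.
We denote it by $H$.

Let $X\subset D$ be the $\F_p$-span of the elements $t^{-2n_r}$, $r\ge1$.
For $\tau\in\CR$ let $U_\tau\subset\CO$ be the closure of the span of the elements
$$
t^{2n_r}u_{r,k},\qquad r\ge1,\quad 0<|k|\le m_r.
$$
All exponents occurring in $t^{2n_r}u_{r,k}$ lie strictly between $n_r$ and $3n_r$.
Put
$$
H_\tau=X\times(D+U_\tau)\times F.
$$
This is a closed subgroup of $H$.

\begin{theorem}\label{thmheis}
The map $\tau\mapsto H_\tau$ from $\CR$ to $\Sub(H)$ is continuous.
If $\tau$ is well-founded, then $H_\tau$ is trace class.
Otherwise $H_\tau$ is not type I.
\end{theorem}

\begin{proof}
For each $n$ the group $U_\tau+t^n\CO$ depends on finitely many coordinates of $\tau$ only. This gives the continuity.

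We apply Lemma \ref{lemrank} to $A=X\times(D+U_\tau)$ and its compact open subgroup $U=0\times U_\tau$, on which $\beta$ vanishes.
For $\chi\in F'$ we have $E\cong X_\chi\times D$, where
$$
X_\chi=\{x\in X:\chi(xU_\tau)=0\},
$$
and the alternating form is $\chi(xy')-\chi(x'y)$.
As $D$ is totally isotropic, the rank is at most $2\dim X_\chi$. For $\chi=0$ the rank is zero.

Let $\tau$ be well-founded and $\chi\ne0$. We show that $X_\chi$ is finite.
Let $\nu$ be the largest integer with $\chi(t^\nu)\ne0$.
Suppose that $x\in X_\chi$ has leading term $t^{-2n_r}$, where $r$ is so large that $m_r\ge|\nu|$.
For $s<r$ and $0<|k|\le m_r$, all exponents in $t^{-2n_s}\cdot t^{2n_r}u_{r,k}$ are at least
$$
2n_r-2n_{r-1}-m_r=m_r+2>\nu,
$$
so $\chi$ vanishes on this element.
It follows that
$$
0=\chi(x\,t^{2n_r}u_{r,k})=\chi(u_{r,k}),\qquad 0<|k|\le m_r.
$$
If $\nu>0$, then $\chi_r(t^\nu)=0$, and if $\nu<0$, then $\chi(1)=0$. In both cases the choice $k=-\nu$ gives $\chi(t^\nu)=0$, a contradiction.
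So $\chi$ is normalized and $r\in S(\chi)$.
By Lemma \ref{lempath} there are only finitely many such $r$.
Hence $X_\chi$ is finite, and $H_\tau$ is trace class by Lemma \ref{lemrank} (b).

Now let $B$ be an infinite path and $\chi=\chi_B$.
We claim that $t^{-2n_r}\in X_\chi$ for every $r\in B$.
We have to show that $\chi$ vanishes on all the elements $t^{-2n_r}\cdot t^{2n_s}u_{s,k}$.
For $s=r$ this holds since $\chi$ is normalized and $r\in S(\chi)$.
For $s>r$ all exponents are positive.
For $s<r$ they lie strictly between $-2n_r$ and $-n_r$, and by \eqref{growth} this interval contains none of the numbers $-m_j$.
So $X_\chi$ is infinite.

Let $x\in X_\chi$ have leading term $t^{-h}$.
Choose $s\in B$ with $s\ge 2$ and $m_s-m_{s-1}>h$, and put $y=t^{h-m_s}\in D$.
Then $xy$ has leading term $t^{-m_s}$, and all its exponents are less than $-m_{s-1}$. So $\chi(xy)=1$.
Therefore $X_\chi$ meets the radical trivially, and the rank is infinite.
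By Lemma \ref{lemrank} (a), the group $H_\tau$ is not type I.
\end{proof}

\section{Contraction groups}\label{seccon}

To obtain compactly generated examples, we need groups with a contracting automorphism.
So the cocycle has to commute with multiplication by $t$, which means that every relation we impose is imposed together with all its shifts.

For $\tau\in\CR$ define a sequence $(b_j)_{j\ge1}$ in $F$ by
\begin{align}
b_{(k+1)n_r}&=t^{n_r}u_{r,k}, && r\ge1,\quad 1\le k\le m_r,\label{b1}\\
b_{n_r-n_s}&=t^{n_r}, && 1\le s<r,\label{b2}
\end{align}
and $b_j=0$ for all other $j$.
We say that the entries \eqref{b1} and \eqref{b2} have \emph{level} $r$.
The indices in \eqref{b2} lie strictly between $n_{r-1}^2$ and $n_r$, and those in \eqref{b1} lie in the interval $[2n_r,n_r^2]$.
So no index is used twice.
The entries of level $r$ lie in $t^{n_{r-1}+1}\CO$.
In particular $b_j\in t\CO$, and $b_j\to0$ uniformly in $\tau$.

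For $x,y\in F$ put
$$
\beta_\tau(x,y)=\sum_{j\ge1}b_j\sum_{i\in\Z}x_{i+j}\,y_i\,t^i.
$$
The inner sum is continuous in $(x,y)$, and it lies in $t^n\CO$ if $y$ does.
So the series converges locally uniformly, and $\beta_\tau(x,y)$ is jointly continuous in $(\tau,x,y)$.
It is bi-additive and satisfies
\begin{equation}\label{beta}
\beta_\tau(tx,ty)=t\beta_\tau(x,y),\qquad\beta_\tau(F,t^n\CO)\subset t^{n+1}\CO.
\end{equation}
The commutator form is given by
\begin{equation}\label{comm}
\om(t^i,t^j)=t^jb_{i-j}\qquad\text{for } i>j.
\end{equation}
Let $N_\tau=F\times F$ be the group \eqref{law} defined by $\beta_\tau$.
By \eqref{beta}, the map $\al(x,z)=(tx,tz)$ is an automorphism of $N_\tau$, and $\al^n(g)\to1$ as $n\to\infty$ for every $g$.

If $\chi$ is normalized, then $\chi(\beta_\tau(\CO,\CO))=0$, so Lemma \ref{lemrank} applies with $U=\CO$.
We identify the space $E$ with
$$
E_\chi=\{y\in D:\chi(\om(\CO,y))=0\}.
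$$

\begin{proposition}\label{propE}
Let $\chi$ be normalized.
\begin{enumerate}[\rm (a)]
\item The elements $t^{-n_r}$, $r\in S(\chi)$, form a basis of $E_\chi$.
\item On the span of any $l$ of these elements, the form $\chi\circ\om$ is non-degenerate if $l$ is even, and has a one-dimensional radical if $l$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{comm}, an element $y=\sum_{n\ge1}c_nt^{-n}$ of $D$ lies in $E_\chi$ if and only if
\begin{equation}\label{eqE}
\sum_{n\ge1}c_n\,\chi(t^{-n}b_{i+n})=0\qquad\text{for all } i\ge0.
\end{equation}
Let $r\in S(\chi)$. To see that $t^{-n_r}\in E_\chi$, we need $\chi(t^{-n_r}b_j)=0$ for all $j\ge n_r$.
A non-zero $b_j$ with $j\ge n_r$ either has level greater than $r$, or is one of the entries \eqref{b1} of level $r$.
In the first case $t^{-n_r}b_j\in t\CO$.
In the second case $t^{-n_r}b_j=u_{r,k}$ with $1\le k\le m_r$.
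In both cases $\chi$ vanishes on it.

Conversely, let $y\in E_\chi$ have leading term $t^{-h}$, and choose $r$ with $n_{r-1}<h\le n_r$.
Let $1\le k\le m_r$ and apply \eqref{eqE} with $i=(k+1)n_r-h$.
For $1\le n<h$ the index $i+n$ lies strictly between $kn_r$ and $(k+1)n_r$, so $b_{i+n}=0$.
Only the leading term contributes, and we get
$$
\chi(t^{n_r-h}u_{r,k})=0,\qquad 1\le k\le m_r.
$$
If $h<n_r$, we may take $k=n_r-h$. Then $t^{n_r-h}u_{r,k}\in1+t\CO$, which contradicts $\chi(1)\ne0$.
So $h=n_r$ and $r\in S(\chi)$.
By the first part, $y-t^{-n_r}$ again lies in $E_\chi$, and the claim follows by induction on $h$.

(b) For $s<r$, formulas \eqref{comm} and \eqref{b2} give $\om(t^{-n_s},t^{-n_r})=1$.
So the Gram matrix has the entry $\chi(1)$ everywhere above the diagonal.
A vector $(c_1,\dots,c_l)$ lies in the radical if and only if
$$
\sum_{j>i}c_j=\sum_{j<i}c_j,\qquad 1\le i\le l.
$$
Taking differences, we see that this system is equivalent to $c_{i+1}=-c_i$ for $1\le i<l$, together with $c_2+\dots+c_l=0$.
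The last equation follows from the others if $l$ is odd, and it forces $c_1=0$ if $l$ is even.
\end{proof}

\begin{theorem}\label{thmcon}
If $\tau$ is well-founded, then $N_\tau$ is trace class.
Otherwise $N_\tau$ is not type I.
\end{theorem}

\begin{proof}
Let $\tau$ be well-founded and let $\pi\in\what N_\tau$ lie over $\chi$.
If $\chi=0$, then $\pi$ is one-dimensional.
Otherwise we may assume that $\chi$ is normalized, after composing $\pi$ with a power of $\al$.
By Lemma \ref{lempath} and Proposition \ref{propE} the space $E_\chi$ is finite, so $\pi$ is trace class by Lemma \ref{lemrank} (b).

If $B$ is an infinite path, then $S(\chi_B)=B$.
So $E_{\chi_B}$ has non-degenerate subspaces of every even dimension, and Lemma \ref{lemrank} (a) applies.
\end{proof}

\begin{remark}
With respect to Haar measure, a normalized $\chi$ satisfies $r\in S(\chi)$ with probability $p^{-m_r}$.
By the Borel--Cantelli lemma, $S(\chi)$ is finite for almost all $\chi$, whatever $\tau$ is.
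So the representations which decide whether $N_\tau$ is trace class lie over a null set of central characters.
\end{remark}

\section{Semi-direct products}\label{secsemi}

The following lemma is an instance of Mackey's theory of group extensions.

\begin{lemma}\label{lemsemi}
Let $M$ be a nilpotent locally compact group with an automorphism $\al$ and a compact open subgroup $K$ such that
$$
\al(K)\subset K,\qquad\bigcap_{n\in\Z}\al^n(K)=\{1\},\qquad\bigcup_{n\in\Z}\al^n(K)=M.
$$
Then $G=M\rtimes_\al\Z$ is type I if and only if $M$ is.
\end{lemma}

\begin{proof}
Let $\pi$ be a representation of $G$, and let $C\subset M$ be a closed subgroup with $\al(C)=C$, such that $\pi(C)$ commutes with $\pi(M)$.
Let $P_n$ be the projection onto the vectors fixed by $C\cap\al^n(K)$.
These projections lie in the center of $\pi(M)''$ and increase with $n$.
They tend to $1$ as $n\to\infty$, and to the projection onto the $C$-fixed vectors as $n\to-\infty$.
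The projections $Q_n=P_{n+1}-P_n$ are mutually orthogonal, and the generator of $\Z$ conjugates $Q_n$ to $Q_{n+1}$.
Hence
\begin{equation}\label{corner}
Q_n\pi(g)Q_n=0\quad\text{for }g\in G\smallsetminus M,\qquad Q_n\pi(G)''Q_n=\pi(M)''Q_n.
\end{equation}

Let $M$ be type I and let $\pi$ be a factor representation of $G$.
If $\pi$ is trivial on $M$, then $\pi(G)''$ is abelian.
Otherwise let $C$ be the last member of the closed lower central series of $M$ on which $\pi$ is non-trivial.
Then some $Q_n$ is non-zero.
By \eqref{corner} the factor $\pi(G)''$ has a non-zero corner of type I, so it is type I.

Conversely, let $\rho$ be a factor representation of $M$ which is not type I, and let $C$ be the last member of the closed lower central series on which $\rho$ is non-trivial.
Then $C$ acts by a non-trivial character, and there is a unique $n$ such that this character is trivial on $C\cap\al^{n+1}(K)$ but not on $C\cap\al^n(K)$.
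The restriction of $\pi=\Ind_M^G\rho$ to $M$ is $\bigoplus_{j\in\Z}\rho\circ\al^j$, and $Q_n$ is the projection onto the summand $j=0$.
By \eqref{corner}, the algebra $\rho(M)''$ is a corner of $\pi(G)''$. So the latter is not type I.
\end{proof}

\begin{theorem}\label{thmtree}
Let $T$ be the regular tree of valency $d+1\ge3$.
There are continuous maps $\tau\mapsto M_\tau$ and $\tau\mapsto G_\tau$ from $\CR$ to $\Sub(\Aut(T))$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The group $G_\tau\cong M_\tau\rtimes\Z$ is solvable and has two orbits on the vertices.
\item If $\tau$ is well-founded, then $M_\tau$ is trace class and $G_\tau$ is type I.
\item If $\tau$ is not well-founded, then neither group is type I.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d=pk$ with $p$ prime, and let $\Lambda$ be the additive group $(\Z/k\Z)((t))$, which is trivial if $k=1$.
Put $M_\tau=N_\tau\times\Lambda$, extend $\al$ by $\al(x,z,a)=(tx,tz,t^2a)$, and let $G_\tau=M_\tau\rtimes_\al\Z$.
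For $j\in\Z$ let
$$
K_j=t^{\lceil j/2\rceil}\CO\times t^{\lfloor j/2\rfloor}\CO\times t^j(\Z/k\Z)[[t]].
$$
By \eqref{beta} these are compact open subgroups of $M_\tau$.
They have trivial intersection and union $M_\tau$, and one has $[K_j:K_{j+1}]=d$ and $\al(K_j)=K_{j+2}$.
The central factor $\Lambda$ acts by scalars in every factor representation of $M_\tau$.
So (b) and (c) follow from Theorem \ref{thmcon} and Lemma \ref{lemsemi}.

It remains to embed these groups into $\Aut(T)$.
Again by \eqref{beta}, the left coset $mK_j$ equals the additive coset $m+K_j$ in $F\times F\times\Lambda$, so it does not depend on $\tau$.
Take all these cosets as vertices, and join each coset of $K_j$ to the $d$ cosets of $K_{j+1}$ it contains.
The result is a regular tree of valency $d+1$, which we identify with $T$.
The element $g=(m,n)$ of $G_\tau$ acts on it by
$$
\iota_\tau(g)(m'K_j)=m\,\al^n(m')K_{j+2n}.
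$$
This action is faithful and has two orbits, given by the parity of $j$.

The topological space underlying $G_\tau$ is independent of $\tau$, and $\iota_\tau(g)$ is jointly continuous in $(\tau,g)$, because $\beta_\tau(x,y)$ is jointly continuous.
The set of $g$ for which $\iota_\tau(g)$ maps the vertex $K_0$ to a given vertex $m+K_{2n}$ is $(m+K_{2n})\times\{n\}$. This set is compact and independent of $\tau$.
In particular $\iota_\tau$ is proper, hence an isomorphism onto a closed subgroup.

Let $\tau_i\to\tau$. Then $\iota_{\tau_i}(g)\to\iota_\tau(g)$ for every $g$.
If $\iota_{\tau_i}(g_i)\to h$ along a subsequence, then the $g_i$ in this subsequence eventually lie in one of the compact sets above. So they have an accumulation point $g$, and $h=\iota_\tau(g)$.
Therefore $\iota_\tau(G_\tau)$ depends continuously on $\tau$, and by the same argument so does $\iota_\tau(M_\tau)$.
\end{proof}

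\begin{proof}[Proof of Theorem \ref{main}]
(a) A local field of characteristic $p$ contains $F$ as a closed subfield.
So the matrix groups in question contain $H$ as a closed subgroup.
By Theorems \ref{thmheis} and \ref{thmtree}, there is in each case a continuous map $\CR\to\Sub(L)$ which sends well-founded trees to trace class groups, and all other trees to groups which are not type I.
Any set between the trace class groups and the type I groups has preimage $\CW$.
The claim follows from Lemma \ref{lemwf} and Proposition \ref{upper}, since continuous preimages of analytic sets are analytic.

(b) A closed subgroup of $\Aut(T)$ is cocompact if and only if it has finitely many orbits on the vertices. This is a Borel condition.
So the set in question is coanalytic by Proposition \ref{upper}.
Its preimage under $\tau\mapsto G_\tau$ is $\CW$, so it is complete.
\end{proof}

\section{The unitary dual}

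Bernstein's proof \cite{Bern} gives more than admissibility: it bounds $\dim V_\pi^K$ independently of $\pi$.
For connected nilpotent Lie groups, Dixmier \cite{DixNil} showed that the dual can be cut into Hausdorff pieces in finitely many steps.
We show that both kinds of finiteness fail for trace class groups in general.

\begin{definition}
A group $G$ is \emph{uniformly admissible} if $\sup_{\pi\in\what G}\dim V_\pi^K<\infty$ for every compact open subgroup $K$.

Let $\ga$ be an ordinal. A \emph{Hausdorff filtration of length $\ga$} of a space $Y$ is an increasing family $(Y_\delta)_{\delta\le\ga}$ of open subsets such that $Y_0=\emptyset$, $Y_\ga=Y$, $Y_\delta=\bigcup_{\eps<\delta}Y_\eps$ for limit ordinals $\delta$, and each $Y_{\delta+1}\smallsetminus Y_\delta$ is Hausdorff.
The least such $\ga$ is the \emph{length} of $Y$.
\end{definition}

The dual of a type I group has a Hausdorff filtration, as its $C^*$-algebra has a composition series with quotients of continuous trace \cite[4.5.5]{Dix}.
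The dual is second countable, so its length is a countable ordinal.

\begin{theorem}\label{thmdual}
For every countable ordinal $\ga$ there is a $\tau\in\CW$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The trace class group $N_\tau$ is not uniformly admissible, and its dual has length greater than $\ga$.
\item The compactly generated type I group $N_\tau\rtimes_\al\Z$ has a dual of length greater than $\ga$.
\end{enumerate}
\end{theorem}

For the proof we describe an open piece of the dual.
Let $\tau\in\CW$ and write $N=N_\tau$.
Let $K=\CO\times t\CO$, which is a compact open subgroup of $N$.
Consider the projection
$$
q=e_K-e_{\CO\times\CO}\in C^*(N),
$$
where $e_J$ denotes the normalized Haar measure of a compact open subgroup $J$.
The set
$$
\Om=\{\pi\in\what N:\pi(q)\ne0\}
$$
consists of those $\pi$ which lie over a normalized $\chi$ and have $V_\pi^K\ne0$.
It is open in $\what N$ and homeomorphic to the spectrum of $qC^*(N)q$, see \cite[Section 4.1]{Ped}.
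This algebra is unital, so $\Om$ is quasi-compact.

For a vertex $r$ let $\Om_r$ be the set of those $\pi\in\Om$ which lie over $\chi_r$.
If $r$ has depth $l$, then Lemma \ref{lemrank}, Lemma \ref{lempath} and Proposition \ref{propE} give
\begin{equation}\label{count}
|\Om_r|=\begin{cases}1& l\text{ even},\\ p& l\text{ odd},\end{cases}
\qquad\qquad \dim V_\pi^K=p^{\lfloor l/2\rfloor}\quad\text{for }\pi\in\Om_r.
\end{equation}

\begin{lemma}\label{lemconv}
Let $r_1,r_2,\dots$ be distinct children of $r$, and let $\pi_i\in\Om_{r_i}$.
\begin{enumerate}[\rm (a)]
\item If $r$ has even depth, then the point of $\Om_r$ lies in the closure of $\{\pi_i:i\ge1\}$.
\item If $r$ has odd depth, then the sequence $(\pi_i)$ converges to every point of $\Om_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $\chi_{r_i}(x)=\chi_r(x)+x_{-m_{r_i}}$, so $\chi_{r_i}\to\chi_r$ in $F'$.

(a) The sequence has a cluster point in $\Om$.
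As the central character is a continuous function on $\what N$, this point lies in $\Om_r$.

(b) Let $\pi\in\Om_r$ and $Z=0\times F$.
Since $N/Z$ is abelian, $\pi$ is weakly contained in $\pi\otimes\Ind_Z^N1$, which is a multiple of $\Ind_Z^N\chi_r$.
Let $I$ be any infinite set of indices.
Induction preserves weak containment \cite{Fell}, so $\pi$ is weakly contained in $\bigoplus_{i\in I}\Ind_Z^N\chi_{r_i}$.
Hence every neighborhood of $\pi$ contains a representation lying over some $\chi_{r_i}$ with $i\in I$.
If the neighborhood is contained in the open set $\Om$, then this representation is $\pi_i$, because $r_i$ has even depth.
As $I$ was arbitrary, every neighborhood of $\pi$ contains almost all $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdual}]
We may assume that $\ga$ is infinite.
Define rooted trees $\theta_\delta$ for $\delta\le\ga$ by recursion.
The root of $\theta_\delta$ has a countably infinite set of children.
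Each of these has, for every $\eps<\delta$, a countably infinite set of children which are roots of copies of $\theta_\eps$.
By induction, $\theta_\delta$ is countable and well-founded.
Let $\tau$ be the tree whose root has a single child, this child being the root of a copy of $\theta_\ga$.
Then the roots of all the copies used in the construction have odd depth.

(a) The tree $\tau$ has vertices of every depth.
So by \eqref{count} the group $N$ is not uniformly admissible.

A Hausdorff filtration of $\what N$ of length at most $\ga$ would induce one of $\Om$, and we may take its length to be $\ga$ by repeating the last member.
Suppose that $(Y_\delta)_{\delta\le\ga}$ is a Hausdorff filtration of $\Om$.
We show by induction on $\delta$ that
$$
\Om_r\not\subset Y_\delta\quad\text{whenever $r$ is the root of one of the copies of }\theta_\delta.
$$
For $\delta=\ga$ this is a contradiction.

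Assume $\Om_r\subset Y_\delta$.
Since $\Om_r$ is finite and non-empty, the least ordinal whose member of the filtration contains $\Om_r$ is a successor $\eps+1\le\delta$.
Let $r_1,r_2,\dots$ be the children of $r$, and let $\pi_i$ be the point of $\Om_{r_i}$.
Each $r_i$ has infinitely many children $s$ which are roots of copies of $\theta_\eps$.
By the induction hypothesis, each of these sets $\Om_s$ meets the closed set $\Om\smallsetminus Y_\eps$.
So $\pi_i\notin Y_\eps$ by Lemma \ref{lemconv} (a).
By Lemma \ref{lemconv} (b), the sequence $(\pi_i)$ converges to all $p$ points of $\Om_r$.
Therefore these points lie in $Y_{\eps+1}\smallsetminus Y_\eps$, and so do almost all $\pi_i$, as $Y_{\eps+1}$ is open.
But a sequence in a Hausdorff space has at most one limit. This completes the induction.

(b) The group $G=N\rtimes_\al\Z$ is generated by $\CO\times\CO$ and $\Z$, and it is type I by Lemma \ref{lemsemi}.
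As $N$ is open in $G$, the algebra $C^*(N)$ is a subalgebra of $C^*(G)$.
In the proof of Lemma \ref{lemsemi} take $C=0\times F$, and take $\CO\times\CO$ as the compact open subgroup.
Then $\pi(q)\le Q_0$ in every representation $\pi$ of $G$.
By \eqref{corner} we get $qgq=0$ for $g\in G\smallsetminus N$, and so
$$
qC^*(G)q=qC^*(N)q.
$$
Thus $\Om$ is homeomorphic to an open subset of $\what G$, and the claim follows from the proof of (a).
\end{proof}

{\bf Remark.}
Theorem \ref{main} leaves room for Borel criteria in smaller classes of groups.
Our trace class examples are not compactly generated, so the theorem says nothing about compactly generated trace class groups.
Nor does it say anything about Lie groups, or about linear groups in characteristic zero.
Do the type I groups form a Borel subset of $\Sub(\operatorname{GL}_n(\mathbb Q_p))$?
Is the length of their duals bounded in terms of $n$?

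\end{document}
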